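\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sB}{\mathcal B}
\newcommand{\sC}{\mathcal C}
\newcommand{\sN}{\mathcal N}
\newcommand{\sO}{\mathcal O}
\newcommand{\sT}{\mathcal T}
\newcommand{\sU}{\mathcal U}
\newcommand{\sX}{\mathcal X}
\newcommand{\sY}{\mathcal Y}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Hs}{H^{sus}_0}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\divf}{div}
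\DeclareMathOperator{\Nm}{Nm}

\begin{document}
\title{Zero-cycles with finite coefficients over henselian valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a henselian valued field of arbitrary rank, with residue field $k$ and value group $\Gamma$, and let $m$ be invertible in $k$. We show that if $\Gamma/m$ is finite, then the finiteness modulo $m$ of the $0$-th Suslin homology of all varieties passes from $k$ to $K$. In equal characteristic, we prove the converse. As applications, we extend the finiteness theorems of Saito--Sato and Binda--Krishna to infinite algebraic extensions of local fields, to Hahn series fields and to other fields with a non-discrete valuation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Saito and Sato \cite{SS} proved that $\CH_0(X)/m$ is finite if $X$ is smooth and projective over a $p$-adic field and $p\nmid m$. Binda and Krishna \cite[Thm.~1.5]{BK} obtained the same conclusion for Suslin homology, for Chow groups with modulus and for certain Levine--Weibel Chow groups. This paper asks what it is about the ground field that makes these groups finite. We show that, once open varieties are included, finiteness is inherited by a henselian valued field from its residue field. The only condition is one on the value group, and it is necessary.

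\subsection{A transfer theorem for Suslin homology}

Say that a field $K$ has the property $(F_m)$ if $\Hs(X)/m$ is finite for every separated $K$-scheme $X$ of finite type.

\begin{thm}\label{thm:main}
Let $K$ be a henselian valued field with residue field $k$ and value group $\Gamma$. Let $m\ge1$ be invertible in $k$.
\begin{enumerate}
\item If $k$ has $(F_m)$ and $\Gamma/m$ is finite, then $K$ has $(F_m)$.
\item If $K$ has $(F_m)$, then $\Gamma/m$ is finite. If moreover $\mathrm{char}(K)=\mathrm{char}(k)$, then $k$ has $(F_m)$.
\end{enumerate}
\end{thm}

The valuation need not be discrete, of finite rank or defectless.

\subsection{Finiteness of cycle groups}

\begin{cor}\label{cor:main}
Let $K$ and $m$ be as in Theorem~\ref{thm:main}, with $\Gamma/m$ finite. Assume that $k$ is separably closed, or algebraic over a finite field, or equal to $\R$. Then the following groups are finite.
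\begin{enumerate}
\item $\Hs(X)/m$ and $\CH_0(X)/m$, for every separated $K$-scheme $X$ of finite type.
\item $\CH^{d+i}(X,i)/m$, for $X$ smooth and projective of pure dimension $d$ and $i\ge0$.
\item $\CH_0(X|D)/m$, if $K$ is perfect, $X$ is smooth and projective, and the components of $D_{\rm red}$ are regular.
\item $\CH_0^{LW}(X)/m$, if $\mathrm{char}(K)=0$ and $X$ is integral, projective and regular in codimension one.
\end{enumerate}
\end{cor}

For $p\nmid m$, this applies to every algebraic extension of $\Q_p$ or $\F_p((t))$, and to its completion. It applies to the henselization of a finitely generated field at any valuation whose residue field is algebraic over $\F_p$. It also applies to Hahn series fields such as $\mathbb C((t^{\Z+\Z\sqrt2}))$, and to ultrapowers of $\Q_p$, whose valuation may have infinite rank.

\subsection{Earlier work, and what is not proved}

For discrete valuations with finite or separably closed residue field, the basic result is that of \cite{SS}. Simpler proofs were given by Bloch in the appendix to \cite{EW} and by Kerz, Esnault and Wittenberg \cite{KEW}. Higher Chow groups over local and higher local fields are studied in \cite{Forre}, \cite[\S~6]{BK} and \cite{GKR}. We make no claim of priority for local or higher local fields. The contribution of Theorem~\ref{thm:main} is the treatment of general value groups and residue fields.

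Our theorem falls short of the two most important finiteness problems for $0$-cycles. These are the finiteness of $\CH_0(X)/p$ over $p$-adic fields and that of $\CH_0(X)/m$ over global fields. We prove neither. About the first, Theorem~\ref{thm:main} says only that $(F_p)$ holds for $\Q_p$ if and only if it holds for $\Q_p((t^\Gamma))$, for any $\Gamma$ with $\Gamma/p$ finite.

\subsection{Overview of proofs}

We filter $\Gamma$ by convex subgroups to reduce to the case where $m$ is a prime $\ell$ and $\Gamma\otimes\Z_{(\ell)}$ is dense in $\Gamma\otimes\Q$. Temkin's refinement \cite{Temkin} of the alteration theorems of de Jong and Gabber then replaces a variety by finitely many schemes which are smooth over toric ones.

All the relations we need come from relative curves, and are obtained in \S~\ref{sec:curves}. Smooth curves show that the integral points of a smooth scheme generate a quotient of the Suslin homology of its closed fiber. The idea of this step is not new: it combines Suslin's rigidity argument (see \cite{SV}) with the lifting of $0$-cycles used in \cite{EW} and \cite{KEW}. Nodal curves give relations among the points of an annulus.

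The main work is in \S~\ref{sec:toric}. We use annuli to bound the ramification of the generators, and then to move their toric coordinates to finitely many values. The points with a fixed value come from a smooth scheme through a finite correspondence. The proofs are completed in \S~\ref{sec:proofs}.

\subsection*{Notations and conventions}

A variety is a separated scheme of finite type over a field. We fix a prime $\ell$ which is invertible in all fields that occur, residue fields included, and write $h(X)=\Hs(X)/\ell$. If $L/K$ is finite and $x\in X(L)$, then $[x]\in h(X)$ is the push-forward of the fundamental class of $\Spec L$. Thus $[x_{L'}]=[L':L][x]$ for $L'/L$ finite.

Valuations are written additively. If $(K,v)$ is henselian and $L/K$ is algebraic, we write $V_L$, $\fm_L$, $k_L$ and $\Gamma_L\subset\Gamma_\Q=\Gamma\otimes\Q$ for the valuation ring, maximal ideal, residue field and value group of $L$. We omit the index when $L=K$. An \emph{integral point} of a $V$-scheme $\sY$ is an element of $\sY(V_L)$ with $L/K$ finite. Cohomology is \'etale cohomology.

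\section{Preliminaries: Suslin homology and valued fields}

\subsection{Suslin homology}\label{sec:suslin}

Let $X$ be a variety over a field $K$. For a regular curve $C$, let $\overline C$ be its regular compactification and let $C_\infty=(\overline C\setminus C)_{\rm red}$. By \cite[Thm.~5.1]{Schmidt} and covariance, $\Hs(X)$ is the group of $0$-cycles modulo the cycles $\nu_*\divf(f)$. Here $\nu\colon C\to X$ is any morphism from an integral regular curve, and $f\in K(C)^\times$ takes the value $1$ on $C_\infty$. We use the following standard facts.

\begin{enumerate}
\item A finite flat map $q$ of constant degree has a pull-back $q^*$, and $q_*q^*=\deg q$. If $q$ is also radicial, then $q^*q_*=\deg q$.
\item For $K'/K$ algebraic, $h(X_{K'})$ is the colimit of the groups $h(X_{K_1})$ over the finite subextensions $K_1/K$. Hence $h(X)\to h(X_{K'})$ is injective if all $[K_1:K]$ are prime to $\ell$. It is bijective if $K'/K$ is purely inseparable.
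\item For $U\subset X$ open, $h(U)\oplus h(X\setminus U)\to h(X)$ is surjective.
\end{enumerate}

For a variety $C$, we put $H^2_c(C,\mu_\ell)=H^2(C',j_!\mu_\ell)$, where $j\colon C\to C'$ is any compactification over the ground field.

\begin{lem}\label{lem:curve}
If $C$ is a smooth curve, the cycle class defines an injection $h(C)\to H^2_c(C,\mu_\ell)$.
\end{lem}
\begin{proof}
Let $\mathcal G=\ker(\sO^\times_{\overline C}\to\sO^\times_{C_\infty})$. Then $\Hs(C)=\Pic(\overline C,C_\infty)=H^1(\overline C,\mathcal G)$, see \cite[\S~3]{SV}. The cycle class is the boundary map of the Kummer sequence $0\to j_!\mu_\ell\to\mathcal G\xrightarrow{\ell}\mathcal G\to0$.
\end{proof}

\subsection{The property $(F_\ell)$}

The property $(F_m)$ holds if and only if $(F_\ell)$ holds for all primes $\ell\mid m$. It passes to finite extensions, since a variety over a finite extension of $K$ is a variety over $K$. By \S~\ref{sec:suslin}(2), it holds for a field if and only if it holds for its perfection. Over a perfect field, it suffices by \S~\ref{sec:suslin}(3) to check it on smooth connected affine varieties.

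\begin{lem}\label{lem:base}
Separably closed fields, algebraic extensions of finite fields and $\R$ have $(F_\ell)$.
\end{lem}
\begin{proof}
We can assume that the field $k$ is perfect. After a finite extension, it suffices to treat a smooth and geometrically connected affine variety $Y$.

If $k$ is algebraically closed, any two closed points of $Y$ lie on an integral curve. Since generalized Jacobians are $\ell$-divisible, $h(Y)=\Z/\ell$.

If $k$ is finite, tame class field theory \cite{SchSp,Schmidt} gives $h(Y)\cong\pi_1^{ab}(Y)/\ell$. The dimension of this space is at most $1+\dim H^1(Y_{\overline k},\Z/\ell)$. This bound persists for algebraic extensions of a finite field, by passage to the colimit.

Let $k=\R$. The complex points generate a quotient of $h(Y_{\mathbb C})$. Two points in the same connected component of $Y(\R)$ are joined by a semi-algebraic path. This is a finite union of arcs, each the image of a path in $C(\R)$ for a smooth curve $C\to Y$. The difference of the end points of such a path lies in the identity component of the real points of the generalized Jacobian, which is divisible. Since $Y(\R)$ has finitely many components, $h(Y)$ is finite.
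\end{proof}

\subsection{Valued fields}

We call a totally ordered abelian group $G$ \emph{$\ell$-dense} if $G_{(\ell)}=G\otimes\Z_{(\ell)}$ is dense in $G_\Q$ for the order topology.

\begin{lem}\label{lem:dense}
If $\Gamma$ is a totally ordered abelian group with $\Gamma/\ell$ finite, then it has a finite filtration by convex subgroups whose graded pieces are $\ell$-dense and finite modulo $\ell$.
\end{lem}
\begin{proof}
For a convex subgroup $\Theta$, put $d(\Theta)=\dim\Theta/\ell$. Quotients by convex subgroups are torsion-free, so $\dim(\Theta'/\Theta)/\ell=d(\Theta')-d(\Theta)$ for convex $\Theta\subset\Theta'$. For $0\le i\le d(\Gamma)$, let $\Theta_i$ be the union of the convex subgroups with $d\le i$, and let $\Theta_{-1}=0$. Then $d(\Theta_i)\le i$. Every convex $\Theta$ with $\Theta_{i-1}\subsetneq\Theta\subset\Theta_i$ has $d(\Theta)=i$. So, for $G=\Theta_i/\Theta_{i-1}$, the quotient of $G$ by any nonzero convex subgroup is $\ell$-divisible.

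Let $\gamma\in G_\Q$ and $0<\eta\in G_{(\ell)}$. Let $H\subset G$ consist of the elements whose absolute value is bounded by a multiple of $\eta$. Then $(G/H)_{(\ell)}=(G/H)_\Q$, so $\gamma\in G_{(\ell)}+H_\Q$. Every element of $H_\Q$ lies between two consecutive multiples of $\eta$. Hence $\gamma$ is within $\eta$ of $G_{(\ell)}$. As $\eta$ can be taken smaller than any positive element of $G_\Q$, the group $G$ is $\ell$-dense.
\end{proof}

\begin{lem}\label{lem:tame}
Let $K$ be henselian and let $L/K$ have $\ell$-power degree. Every group $\Gamma_1$ between $\Gamma$ and $\Gamma_L$ is the value group of an intermediate field $L_1$ with $k_{L_1}=k_L$ and $[L:L_1]=[\Gamma_L:\Gamma_1]$.
\end{lem}
\begin{proof}
By Ostrowski's lemma, $L/K$ has no defect and $k_L/k$ is separable. So the maximal unramified subextension $L_0$ works for $\Gamma_1=\Gamma$. The group $1+\fm_L$ is $\ell$-divisible. Hence a class of order $n$ in $\Gamma_L/\Gamma$ is represented by the value of some $\theta\in L$ with $\theta^n\in L_0$. Write $\Gamma_1/\Gamma$ as a sum of cyclic groups, and adjoin to $L_0$ one such $\theta$ for a generator of each. The resulting field has degree at most $[\Gamma_1:\Gamma]$ over $L_0$, and its value group contains $\Gamma_1$. It therefore has the required properties.
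\end{proof}

\section{Relations from relative curves}\label{sec:curves}

In this section, $K$ is any henselian valued field.

\subsection{A vanishing criterion}

\begin{lem}\label{lem:pbc}
Let $\sC$ be an affine $V$-scheme of finite type, and let $Z\subset\sC$ be a closed subscheme which is finite over $V$. If a class in $H^2_Z(\sC,\mu_\ell)$ has zero image in $H^2_c(\sC_k,\mu_\ell)$, then it has zero image in $H^2_c(\sC_K,\mu_\ell)$.
\end{lem}
\begin{proof}
Choose an open immersion $j\colon\sC\to\overline\sC$ into a projective $V$-scheme. Since $Z$ is closed in $\overline\sC$, both images come from one element of $H^2(\overline\sC,j_!\mu_\ell)$. This group maps isomorphically to $H^2_c(\sC_k,\mu_\ell)$ by proper base change over the henselian ring $V$.
\end{proof}

\begin{cor}\label{cor:pbc}
Let $\sC$ be a smooth affine curve over $V$, and let $D$ be a linear combination of relative effective Cartier divisors which are finite over $V$. If $D_k$ is zero in $h(\sC_k)$, then $D_K$ is zero in $h(\sC_K)$.
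\end{cor}
\begin{proof}
Apply Lemma~\ref{lem:pbc} to the first Chern class of $D$ with supports, and use Lemma~\ref{lem:curve}.
\end{proof}

\subsection{Smooth schemes}

Let $\sY$ be a smooth affine $V$-scheme.

\begin{lem}\label{lem:rigid}
If $x,x'\in\sY(V)$ have the same reduction, then $[x]=[x']$ in $h(\sY_K)$.
\end{lem}
\begin{proof}
After shrinking $\sY$, choose an \'etale map $\phi\colon\sY\to\A^n_V$. Since $V$ is a valuation ring, $\phi(x')-\phi(x)=be$ with $b\in\fm$ and $e\in V^n$. Let $\sC$ be the pull-back of $\sY$ along $\A^1_V\to\A^n_V$, $s\mapsto\phi(x)+se$. This is a smooth affine curve, and its sections $(x,0)$ and $(x',b)$ have the same reduction. Apply Corollary~\ref{cor:pbc} and push forward to $\sY_K$.
\end{proof}

\begin{prop}\label{prop:smooth}
If $k$ is perfect, the subgroup of $h(\sY_K)$ generated by the integral points is a quotient of $h(\sY_k)$.
\end{prop}
\begin{proof}
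Lift a closed point $y\in\sY_k$ to an integral point over the unramified extension of $K$ with residue field $k(y)$. By Lemma~\ref{lem:rigid}, the class $\sigma(y)\in h(\sY_K)$ of this lift is well defined. If $x\in\sY(V_L)$ is centered at $y$, then this unramified extension embeds in $L$. Lemma~\ref{lem:rigid} over $V_L$ gives
\begin{equation}\label{eqn:sigma}
[x]=\frac{[L:K]}{[k(y):k]}\,\sigma(y).
\end{equation}
So the image of $\sigma$ is the subgroup in question. It remains to show that $\sigma$ kills a relation $\nu_*\divf(f)$, where $\nu\colon C\to\sY_k$ is as in \S~\ref{sec:suslin}.

If $C$ is proper, then $\nu$ is constant and $\nu_*\divf(f)=0$. Otherwise $C$ is smooth and affine, so it lifts to a smooth affine curve $\sC$ over $V$. After replacing $\sC$ by an affine \'etale neighborhood of $C$, the map $\nu$ lifts to $\tilde\nu\colon\sC\to\sY$. For both lifting statements, see \cite[Tags 07M8 and 07M7]{Stacks}.

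Write $\divf(f)=\sum n_c\,c$. Lift each $c$ to a closed subscheme $\tilde c\subset\sC$ which is finite and \'etale over $V$. By Corollary~\ref{cor:pbc}, $\sum n_c\,\tilde c_K$ is zero in $h(\sC_K)$. By \eqref{eqn:sigma}, its image under $\tilde\nu$ is $\sigma(\nu_*\divf(f))$.
\end{proof}

\subsection{Annuli}\label{sec:annuli}

Let $0\ne\varpi\in\fm$ and $\sN=\Spec V[u,w]/(uw-\varpi)$. Let $o$ be the node of $\sN_k$. Let $(\sC,c)\to(\sN,o)$ be an affine \'etale neighborhood with $k(c)=k$. An element $z$ of a finite extension $L/K$ with $0<v(z)<v(\varpi)$ defines the $V_L$-point $(z,\varpi/z)$ of $\sN$. It has a unique lift $\tilde z\in\sC(V_L)$ centered at $c$.

\begin{lem}\label{lem:annulus}
Let $z_\alpha\in L_\alpha$ be finitely many such elements, and let $n_\alpha\in\Z$. Assume that
\begin{equation}\label{eqn:balanced}
\sum n_\alpha[L_\alpha:K]=0,\qquad \prod\Nm_{L_\alpha/K}(z_\alpha)^{n_\alpha}=1.
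\end{equation}
Then $\sum n_\alpha[\tilde z_\alpha]=0$ in $h(\sC_K)$.
\end{lem}
\begin{proof}
Let $P_\alpha$ and $P^*_\alpha$ be the characteristic polynomials of $z_\alpha$ and $\varpi/z_\alpha$. They are monic of degree $d_\alpha=[L_\alpha:K]$, and their other coefficients lie in $\fm$. We have $P_\alpha(u)=(-w)^{-d_\alpha}\Nm(z_\alpha)P_\alpha^*(w)$. By \eqref{eqn:balanced},
\[
g:=\prod P_\alpha(u)^{n_\alpha}=\prod P^*_\alpha(w)^{n_\alpha}.
\]
Let $Z\subset\sN$ be the union of $\{u=w=0\}$ and the closed subschemes $\Spec V[z_\alpha,\varpi/z_\alpha]$. It is finite over $V$, and $o$ is its only closed point. Use the first expression for $g$ where $u$ is invertible, and the second where $w$ is invertible. We find that $g$ is a unit on $\sN\setminus Z$ which equals $1$ on $\sN_k\setminus\{o\}$. Hence the boundary $\xi\in H^2_Z(\sN,\mu_\ell)$ of its Kummer class restricts to zero in $H^2_{\{o\}}(\sN_k,\mu_\ell)$.

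The scheme $Z$ is henselian local, so $\sC\times_\sN Z\to Z$ has a section through $c$. Its image is open and closed. After shrinking $\sC$ around $c$, we can assume that $\sC\times_\sN Z\cong Z$. The pull-back of $\xi$ to $\sC_K$ is then, up to sign, the cycle class of $\sum n_\alpha[\tilde z_\alpha]$. We conclude by Lemmas~\ref{lem:pbc} and~\ref{lem:curve}.
\end{proof}

\section{Finiteness for toric charts}\label{sec:toric}

Let $K$ be a henselian valued field with $\Gamma\neq0$. Fix nonzero elements $\pi_1,\dots,\pi_s\in V$ and vectors $a_1,\dots,a_s\in\N^r$. Put
\begin{equation}\label{eqn:toric}
\sT=\Spec V[T_1,\dots,T_r,U_1^{\pm1},\dots,U_s^{\pm1}]/(\pi_j-U_jT^{a_j})_{1\le j\le s}.
\end{equation}
Let $\sU$ be an affine scheme which is smooth over $\sT$. Let $\sU^\circ\subset\sU_K$ be the open set where all $T_i$ are invertible. We write $G(\sU)\subset h(\sU^\circ)$ for the subgroup generated by the integral points of $\sU$ whose generic point lies in $\sU^\circ$. The goal of this section is the following result.

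\begin{thm}\label{thm:chart}
Assume that $k$ is perfect and has $(F_\ell)$, and that $\Gamma$ is $\ell$-dense and finite modulo $\ell$. Then $G(\sU)$ is finite.
\end{thm}

In \S\S~\ref{sec:data}--\ref{sec:fixed}, we keep the assumptions on $\Gamma$ but make none on $k$. We assume instead that \emph{every finite extension of $K$ has $\ell$-power degree}. Then $\Gamma=\Gamma_{(\ell)}$, so $\Gamma$ is itself dense in $\Gamma_\Q$.

\subsection{Generators and relations}\label{sec:data}

For $I\subset\{1,\dots,r\}$, put
\begin{align*}
\Delta_I&=\{\gamma\in\Gamma_\Q^r:\ a_j\cdot\gamma=v(\pi_j)\text{ for all }j,\ \ \gamma_i>0\text{ for }i\in I,\ \ \gamma_i=0\text{ for }i\notin I\},\\
N_I&=\{\lambda\in\Z^r:\ a_j\cdot\lambda=0\text{ for all }j,\ \ \lambda_i=0\text{ for }i\notin I\}.
\end{align*}
For every generator $x$ of $G(\sU)$, the vector $v(T(x))$ lies in some $\Delta_I$. We fix $I$ with $\Delta_I\ne\emptyset$, and write $\Delta$ and $N$ for $\Delta_I$ and $N_I$.

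Let $L/K$ be finite. A vector $t\in(L^\times)^r$ with $v(t)\in\Delta$ defines a point of $\sT(V_L)$, with $U_j=\pi_jt^{-a_j}$. A \emph{datum over $L$} is a pair $(t,y)$, where $t$ is such a vector and $y\in\sU(k_L)$ lies over the reduction of this point. By Hensel's lemma, there is $x\in\sU(V_L)$ over $t$ with reduction $y$. We put $\langle t,y\rangle_L=[x]$.

\begin{lem}\label{lem:datum}
The class $\langle t,y\rangle_L$ depends only on $y$ and on $t$ modulo $(1+\fm_L)^r$.
\end{lem}
\begin{proof}
Pull $\sU$ back along the map $\mathbb G^r_{m,V_L}\to\sT$, $\zeta\mapsto\zeta t$. We get a smooth affine $V_L$-scheme whose generic fiber maps to $\sU^\circ$. The points to be compared come from two of its sections with the same reduction. Apply Lemma~\ref{lem:rigid}.
\end{proof}

For $\lambda\in N$, write $tz^\lambda=(t_iz^{\lambda_i})_i$. If $v(t)$ and $v(tz^\lambda)$ both lie in $\Delta$, then $t$ and $tz^\lambda$ have the same reduction in $\sT$.

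\begin{lem}\label{lem:move}
Let $(t,y)$ be a datum over $L$, and let $\lambda\in N$. Let $L_\alpha/L$ be finitely many finite extensions, and let $z_\alpha\in L_\alpha^\times$ satisfy $v(tz_\alpha^\lambda)\in\Delta$. If $\sum n_\alpha[L_\alpha:L]=0$ and $\prod\Nm_{L_\alpha/L}(z_\alpha)^{n_\alpha}=1$, then
\[
\sum n_\alpha\langle tz_\alpha^\lambda,y\rangle_{L_\alpha}=0.
\]
\end{lem}
\begin{proof}
The set $J=\{\delta\in\Gamma_\Q:v(t)+\delta\lambda\in\Delta\}$ is open and convex. By density, there are $b,b'\in K^\times$ with values in $J$ such that $v(b)<v(z_\alpha)<v(b')$ for all $\alpha$. Replace $t$ by $tb^\lambda$ and $z_\alpha$ by $z_\alpha/b$. This preserves the hypotheses. With $\varpi=b'/b$, we now have $0,v(\varpi)\in J$ and $0<v(z_\alpha)<v(\varpi)$.

Form the curve $\sN$ of \S~\ref{sec:annuli} over $V_L$. Define $\sN\to\sT$ by $U_j\mapsto\pi_jt^{-a_j}$ and
\[
T_i\mapsto t_iu^{\lambda_i}\quad(\lambda_i\ge0),\qquad
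T_i\mapsto t_i\varpi^{\lambda_i}w^{-\lambda_i}\quad(\lambda_i<0).
\]
For $i\in I$, the coefficients lie in $\fm_L$ because $0,v(\varpi)\in J$. So this map is defined, and it sends $o$ to the reduction of $t$. Since $\sU\to\sT$ is smooth, the map lifts to $\sU$ on an \'etale neighborhood $(\sC,c)$ of $o$ with trivial residue extension, in such a way that $c$ goes to $y$. The generic fiber of $\sC$ maps to $\sU^\circ$, and $[\tilde z_\alpha]$ maps to $\langle tz_\alpha^\lambda,y\rangle_{L_\alpha}$. Apply Lemma~\ref{lem:annulus}.
\end{proof}

\subsection{Bounding the ramification}

Let $N^\perp\subset\Z^r$ be the orthogonal of $N$. Two elements of $\Delta$ differ by an element of $N\otimes\Gamma_\Q$. Hence the group
\[
\Gamma_0=\Gamma+\{n\cdot\gamma:n\in N^\perp\}
\]
does not depend on $\gamma\in\Delta$. It contains $\Gamma$ with finite index, and $\Gamma_0\subset\Gamma_L$ whenever there is a datum over $L$. We call such a datum \emph{minimal} if $\Gamma_L=\Gamma_0$.

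\begin{lem}\label{lem:minimal}
The class of every datum is a linear combination of classes of minimal data.
\end{lem}
\begin{proof}
Let $(t,y)$ be a datum over $L$, and put $\gamma=v(t)$. We use induction on $[\Gamma_L:\Gamma_0]$, which is a power of $\ell$. If it is not $1$, choose a subgroup $\Gamma_1\subset\Gamma_L$ of index $\ell$ containing $\Gamma_0$. Let $L_1$ be as in Lemma~\ref{lem:tame}, and choose $\theta\in L^\times$ with $v(\theta)\notin\Gamma_1$.

The homomorphism $\Z^r\to\Gamma_L/\Gamma_1$, $n\mapsto n\cdot\gamma$, kills $N^\perp$. The group $\Z^r/N^\perp$ is free with dual $N$. So there is $\lambda\in N$ with
\[
\gamma-v(\theta)\lambda\in\Gamma_1^r.
\]
This remains true if we multiply $\theta$ by an element of $K^\times$. By density, we can thus make $|v(\theta)|$ so small that $\gamma+n\,v(\theta)\lambda\in\Delta$ for all integers $n$ with $|n|\le\ell$.

Since $k_{L_1}=k_L$, we have $t\equiv\tau\theta^\lambda$ modulo $(1+\fm_L)^r$ for some $\tau\in(L_1^\times)^r$. Put $b=\Nm_{L/L_1}(\theta)$. Then $(\tau,y)$ and $(\tau b^\lambda,y)$ are data over $L_1$. Lemmas~\ref{lem:datum} and~\ref{lem:move} give
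\[
\langle t,y\rangle_L=\langle\tau\theta^\lambda,y\rangle_L
=(\ell-1)\langle\tau,y\rangle_{L_1}+\langle\tau b^\lambda,y\rangle_{L_1}.
\]
The induction hypothesis applies to the right hand side.
\end{proof}

\subsection{Reduction to finitely many values}

\begin{lem}\label{lem:values}
There is a finite set $\Sigma\subset\Delta\cap\Gamma_0^r$ such that every minimal datum has the same class as a minimal datum $(t,y)$ with $v(t)\in\Sigma$.
\end{lem}
\begin{proof}
Since $N$ is a direct summand of $\Z^r$, the set $\Delta\cap\Gamma_0^r$ lies in a coset of $N\otimes\Gamma_0$. The group $\Gamma_0/\ell$ is finite. So $\Delta\cap\Gamma_0^r$ has a finite set $\Sigma$ of representatives modulo $\ell N\otimes\Gamma_0$. Let $(t,y)$ be a minimal datum over $L$, put $\gamma=v(t)$, and let $\gamma+\ell\omega\in\Sigma$ be its representative.

Suppose first that $\omega=\delta\lambda$ with $\delta\in\Gamma_0$ and $\lambda\in N$. Choose $b\in L^\times$ with $v(b)=\delta$. By convexity of $\Delta$, Lemma~\ref{lem:move} applies to the elements $1$, $b$ and $b^\ell$. It gives
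\[
\langle tb^{\ell\lambda},y\rangle_L-\langle t,y\rangle_L
=\ell\bigl(\langle tb^\lambda,y\rangle_L-\langle t,y\rangle_L\bigr)=0.
\]
This step uses only that $\gamma$ and $\gamma+\ell\omega$ lie in $\Delta$.

In general, we use a classical property of finitely generated totally ordered abelian groups \cite{Elliott}: any finite set of nonnegative elements lies in the monoid generated by a basis of positive elements. Apply it to the elements $|\omega_i|$ and the group they generate. Let $\delta_1,\dots,\delta_n$ be the basis, and write $\omega=\sum\delta_\alpha\lambda_\alpha$ with $\lambda_\alpha\in\Z^r$. The linear equations defining $N$ hold for $\omega$, and hence for each $\lambda_\alpha$. The $i$-th coordinate of $\lambda_\alpha$ is zero or has the sign of $\omega_i$. So the $i$-th coordinate of each partial sum $\gamma+\ell\sum_{\alpha\le\beta}\delta_\alpha\lambda_\alpha$ lies between $\gamma_i$ and $\gamma_i+\ell\omega_i$. All partial sums therefore lie in $\Delta$, and we can apply the first step $n$ times.
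\end{proof}

\subsection{Data with a fixed value}\label{sec:fixed}

\begin{lem}\label{lem:fixed}
Let $\gamma\in\Delta\cap\Gamma_0^r$. There are a smooth affine $V$-scheme $\sY$, a finite flat map $q\colon Y'\to\sY_K$ and a map $g\colon Y'\to\sU^\circ$ with the following property. For every minimal datum $(t,y)$ with $v(t)=\gamma$, there is an integral point $z$ of $\sY$ such that $\langle t,y\rangle_L=g_*q^*[z]$.
\end{lem}
\begin{proof}
Let $M=\{n\in\Z^r:n\cdot\gamma\in\Gamma\}$. Then $\Z^r/M\cong\Gamma_0/\Gamma$, and its order $e$ is a power of $\ell$. Choose a homomorphism $\kappa\colon M\to K^\times$ with $v(\kappa(n))=n\cdot\gamma$. Inside $K[T_1^{\pm1},\dots,T_r^{\pm1}]$, define
\[
B=V[\,T^n/\kappa(n):n\in M\,],\qquad B'=B[T_1,\dots,T_r].
\]
Then $\sB=\Spec B$ is a split torus over $V$. Since $\gamma_i\ge0$, we have $T_i^e\in B$. So the monomials $T^n$ with $0\le n_i<e$ generate $B'$ as a $B$-module. Two monomials in the same class modulo $M$ differ by a factor in $K^\times B^\times$, so one is a $B$-multiple of the other. It follows that $\sB'=\Spec B'$ is finite and free of rank $e$ over $\sB$.

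The elements $\pi_jT^{-a_j}$ are units of $B$, so there is a natural map $\sB'\to\sT$. Let $\sY$ be the Weil restriction of $\sU\times_\sT\sB'$ along $\sB'\to\sB$. It is affine and smooth over $\sB$ by \cite[\S~7.6]{BLR}, and hence over $V$. Let $Y'=(\sY\times_\sB\sB')_K$, let $q$ be the projection, and let $g$ be the evaluation map.

Now let $(t,y)$ be a minimal datum over $L$ with $v(t)=\gamma$. Let $L_0$ be the maximal unramified subextension, so that $[L:L_0]=e$. The homomorphism $M\to V_L^\times$, $n\mapsto t^n/\kappa(n)$, is the product of one with values in $V_{L_0}^\times$ and one with values in $1+\fm_L$. The second extends to $\Z^r$, because $1+\fm_L$ is $\ell$-divisible. By Lemma~\ref{lem:datum}, we can therefore assume that it is trivial.

Then $t$ is a $V_L$-point of $\sB'$ lying over a $V_{L_0}$-point of $\sB$. Let $\Spec R$ be the fiber of $\sB'$ over the latter. The map $R\otimes_{V_{L_0}}L_0\to L$ has a source of dimension $e$, and its image is a field with value group $\Gamma_0$. So it is an isomorphism. Thus $R$ is a finite $V_{L_0}$-subalgebra of $V_L$, and it is henselian local with residue field $k_L$. By smoothness, $y$ lifts to an $R$-point of $\sU$ over $t$. This is a $V_{L_0}$-point $z$ of $\sY$, and $g_*q^*[z]=\langle t,y\rangle_L$.
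\end{proof}

\subsection{Proof of Theorem~\ref{thm:chart}}

We return to the hypotheses of the theorem. Let $\widetilde K$ be the perfection of the fixed field of an $\ell$-Sylow subgroup of the absolute Galois group of $K$. Its finite subextensions have degree prime to $\ell$ over $K$, its finite extensions have $\ell$-power degree, and its value group is $\Gamma_{(\ell)}$.

Apply Lemmas~\ref{lem:minimal}, \ref{lem:values} and~\ref{lem:fixed} over $\widetilde K$, for every $I$. We get finitely many triples $(\sY_\alpha,q_\alpha,g_\alpha)$ such that $G(\sU_{V_{\widetilde K}})$ lies in the span of the classes $g_{\alpha*}q_\alpha^*[z]$, where $z$ runs over the integral points of $\sY_\alpha$. These triples descend to a finite subextension $K_1/K$. Let $G_\alpha\subset h((\sY_\alpha)_{K_1})$ be the subgroup generated by the integral points. The residue field of $K_1$ is perfect and has $(F_\ell)$, so $G_\alpha$ is finite by Proposition~\ref{prop:smooth}.

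Let $\xi\in G(\sU)$. Its pull-back to $\widetilde K$ lies in $G(\sU_{V_{\widetilde K}})$, and is thus a combination of classes $g_{\alpha*}q_\alpha^*[z]$. By \S~\ref{sec:suslin}(2), such an expression exists over a finite extension $K_2$ of $K_1$ inside $\widetilde K$. Push it forward to $K_1$, and then to $K$. We find that $[K_2:K]\xi$ lies in the image of the finite group $\bigoplus_\alpha G_\alpha$. Since $[K_2:K]$ is prime to $\ell$, so does $\xi$. \qed

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}(1)}

We use the following case of Temkin's theorem.

\begin{thm}[{\cite[Thm.~1.2.9]{Temkin}}]\label{thm:Temkin}
Let $S$ be an integral affine scheme of finite type over $\Z_{(p)}$ or over $\Q$. Let $\sX$ be an integral scheme which is projective and dominant over $S$, and let $Z\subsetneq\sX$ be closed. Then there exist:
\begin{enumerate}
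\item projective alterations $S'\to S$ and $b\colon\sX'\to\sX$ with regular integral sources, whose degrees are powers of $p$ (equal to one over $\Q$);
\item a compatible morphism $f\colon\sX'\to S'$;
\item simple normal crossing divisors $W'\subset S'$ and $Z'=b^{-1}(Z)\cup f^{-1}(W')$,
\end{enumerate}
such that $(\sX',Z')\to(S',W')$ is log smooth.
\end{thm}

We can assume that $m=\ell$. The filtration of Lemma~\ref{lem:dense} writes $v$ as a composite of finitely many henselian valuations, and $\ell$ is invertible in all their residue fields. Treating these one at a time, we can assume that $\Gamma$ is nonzero and $\ell$-dense.

We can also assume that $K$ and $k$ are perfect. Indeed, if $\mathrm{char}(k)=p>0$, choose an algebraic extension of $K$ which is maximal among those whose finite subextensions have $p$-power degree and purely inseparable residue extension. It is perfect, and its residue field is the perfection of $k$. Passing to it does not change $\Gamma_{(\ell)}$, and is injective on $h$ by \S~\ref{sec:suslin}(2). All our hypotheses are now stable under finite extensions of $K$.

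We show that $h(X)$ is finite by induction on $\dim X$. We can assume that $X$ is smooth, affine and connected. After replacing $K$ by its algebraic closure in $K(X)$, we can assume that $X$ is geometrically integral.

Let $\overline X$ be a projective closure of $X$. The pair $(\overline X,X)$ is defined over the fraction field $E$ of a subring $A\subset V$ which is finitely generated over $\Z_{(p)}$, or over $\Q$ if $\mathrm{char}(k)=0$. Taking closures in a projective space over $S=\Spec A$, we get $Z\subset\sX$ with $(\sX\setminus Z)_K=X$. Apply Theorem~\ref{thm:Temkin}, and let $E'$ be the function field of $S'$.

Since $[E':E]$ is prime to $\ell$, the algebra $K\otimes_EE'$ has a residue field of degree prime to $\ell$ over $K$. We replace $K$ by this field, which is injective on $h$. The inclusion $E'\subset K$ then extends to a map $\Spec V\to S'$, by properness. Put $X'=(\sX'\setminus Z')\times_{S'}\Spec K$. The map $X'\to X$ is finite and flat of degree $\deg(b)/[E':E]$ over a dense open set $X_0\subset X$. This degree is prime to $\ell$, so
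\[
h(X')\oplus h(X\setminus X_0)\to h(X)
\]
is surjective. By induction, it suffices to show that $h(X')$ is finite.

Cover $\sX'$ by finitely many affine opens $\sX_1$, each lying over an affine open $S_1\subset S'$. Choose them so that the components of $Z'$ have equations $t_1,\dots,t_r$ on $\sX_1$, and those of $W'$ have equations $\pi_1,\dots,\pi_s$ on $S_1$. Then $\pi_j=u_jt^{a_j}$ with units $u_j$ and vectors $a_j\in\N^r$. Let $\sT_1$ be defined over $S_1$ by the equations \eqref{eqn:toric}, and consider
\[
\sX_1\times\Gm^r\to\sT_1,\qquad T_i=\zeta_it_i,\quad U_j=u_j\zeta^{-a_j},
\]
where the $\zeta_i$ are the coordinates of $\Gm^r$.

We claim that this map is smooth. Give $\sT_1$ the log structure defined by the $T_i$. The map is then strict, and its source is log smooth over $S_1$. The module of log differentials of $\sT_1/S_1$ is free on the forms $d\log T_i$. Their pull-backs $d\log\zeta_i+d\log t_i$ are locally part of a basis of the log differentials of the source. The claim now follows from \cite[(3.8) and (3.12)]{Kato}.

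Keep only those $\sX_1$ for which $\Spec V$ maps into $S_1$. The $\pi_j$ are nonzero in $V$, since $E'\subset K$. By base change to $V$, we get finitely many schemes $\sU$ as in \S~\ref{sec:toric}, each with a map $\sU^\circ\to X'$. Since $\sX'\to S'$ is proper, every closed point of $X'$ extends to an integral point of some $\sX_1$. This lifts to $\sU$ by setting $\zeta=1$. So $h(X')$ is a quotient of $\bigoplus G(\sU)$, which is finite by Theorem~\ref{thm:chart}. \qed

\subsection{Proof of Theorem~\ref{thm:main}(2)}

We can again assume that $m=\ell$. The norm and the valuation give surjections $h(\Gm)\to K^\times/\ell\to\Gamma/\ell$. This proves the first assertion.

Assume that $\mathrm{char}(K)=\mathrm{char}(k)$. By Hensel's lemma, $k$ is purely inseparable over a maximal subfield of $V$. After passing to perfections, we can thus assume that $k$ is perfect and is contained in $V$. It suffices to show that $h(Y)\to h(Y_K)$ is injective for every $k$-variety $Y$.

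Let $\xi$ lie in the kernel. A relation in the Suslin complex which witnesses this spreads out over a smooth integral affine $k$-variety $W$ with $k(W)\subset K$. Specialize it at a closed point $w\in W$ and push forward. We get $[k(w):k]\,\xi=0$. So we only need a closed point of $W$ of degree prime to $\ell$.

By \cite[Thm.~1.2.5]{Temkin}, a projective closure of $W$ has a regular projective alteration $W_1$ of degree prime to $\ell$. As before, $k(W_1)$ embeds in an extension $L/K$ of degree prime to $\ell$. The degree $[k_L:k]$ divides $[L:K]$, so the center of $V_L$ on $W_1$ is a closed point of degree prime to $\ell$. A regular variety has the same index as each of its dense open subsets \cite[Prop.~6.8]{GLL}. Hence there is such a point lying over $W$, and its image is the required point. \qed

\subsection{Proof of Corollary~\ref{cor:main}}

The field $K$ has $(F_m)$ by Lemma~\ref{lem:base} and Theorem~\ref{thm:main}. This gives (1), since $\CH_0(X)$ is a quotient of $\Hs(X)$.

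For (2), recall that $\CH^{d+i}(X,i)$ is the cokernel of the residue map
\[
\bigoplus_{y\in X_{(1)}}K^M_{i+1}(K(y))\to\bigoplus_{x\in X_{(0)}}K^M_i(K(x)),
\]
see \cite[\S~6.1]{BK}. Send a closed point $z=(x,u_1,\dots,u_i)$ of $X\times\Gm^i$ to the class of $\Nm_{K(z)/K(x)}\{u_1,\dots,u_i\}$. The resulting map on $0$-cycles is surjective. Let $C\to X\times\Gm^i$ and $f$ be as in \S~\ref{sec:suslin}. The map to $X$ extends to $\overline C$, and the symbol $\{f,u_1,\dots,u_i\}$ has no residue on $C_\infty$. So the image of $\divf(f)$ is, up to sign, the push-forward of the boundary of this symbol, and it vanishes. Hence $\CH^{d+i}(X,i)$ is a quotient of $\Hs(X\times\Gm^i)$.

Finally, the group in (3) is isomorphic to $\Hs(X\setminus D)/m$ by \cite[Thm.~1.2]{BK}. The group in (4) is isomorphic to $\Hs(X_{\rm reg})/m$ by \cite[Thm.~6.5]{BK}. \qed

\medskip

We close with a question which our method does not reach. It includes the case of $p$-adic fields with $m=p$.

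\begin{ques}
Let $K$ be a field of characteristic zero which has only finitely many extensions of each degree. Does $K$ have $(F_m)$ for all $m$?
\end{ques}

\end{document}
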